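\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\gd}{gd}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Euclidean Greedy Drawings of Trees in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
In a greedy drawing of a graph, a message can reach any destination along edges that bring it strictly closer to that destination. The trees with a greedy drawing in the plane are known. We study the smallest Euclidean dimension in which an arbitrary tree has one. We show that it lies between $r/\log(2r+1)$ and $O(r)$ for a parameter $r$ computable in linear time, and that both bounds are attained up to constant factors. For maximum degree $\Delta$ and radius $h$, the worst-case dimension is $\Theta(h\log\Delta/\log(h+1))$ over the whole range of both parameters. In particular, the complete binary tree with $n$ nodes needs dimension $\Theta(\log n/\log\log n)$. We also determine the worst case in terms of the degree and the Strahler number $p$. For binary trees it is exactly $p$.
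\end{abstract}

\section{Introduction}
Greedy routing lets a network deliver messages without routing tables. Each node has a point as its address and hands a message to a neighbor whose address is closer to that of the destination. Rao et al.~\cite{Rao} suggested computing these addresses instead of measuring them. An assignment of addresses under which no message gets stuck is a \emph{greedy drawing}~\cite{PR}. We call the least $d$ for which a connected graph $G$ has a greedy drawing in Euclidean $\R^d$ its \emph{greedy dimension} $\gd(G)$. Adding edges preserves greediness, so upper bounds for trees carry over to the graphs they span.

Much is known about the plane. Every 3-connected planar graph has a greedy drawing in $\R^2$~\cite{LM,AFG}, and even a crossing-free one~\cite{DDF}. N\"ollenburg and Prutkin~\cite{NP} characterized the trees with $\gd(T)\le2$ by a system of inequalities on angles. Miyata and Nosaka~\cite{MN} settled the degree-5 cases in which this system had remained unsolved, which gives a purely combinatorial description, and they extended it to pseudo-trees.

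Less is known about the trees that fail this test. Kleinberg~\cite{Kle} proved that all of them have greedy drawings in the hyperbolic plane, whereas a normed space needs dimension $\Omega(\log n)$ to accommodate all $n$-node graphs. Stars already force this bound. Maymounkov~\cite{May} gave Euclidean greedy drawings of trees in dimension $O(\log n)$. Caragiannis and Kalaitzis~\cite{CK} proved lower bounds for general graphs under the additional requirement that greedy paths be short. These results do not determine the dimension needed by a given tree, nor whether some fixed dimension suffices for all binary trees.

A related parameter is \emph{sphericity}, the least dimension in which a graph is an intersection graph of unit balls. It is $\Theta(\log n/\log\log n)$ for complete binary trees, by Frankl and Maehara~\cite{FM}; see Altschuler et al.~\cite{ADTT} for other trees and norms. Their lower bound compares volumes. This does not apply directly to greedy drawings, whose edge lengths may have to differ by exponential factors~\cite{ABF}.

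\subsubsection{Our contributions.}
We extend the study of greedy-drawable trees from the plane to every dimension. Logarithms are to base~2 throughout.
\begin{itemize}
\item For \emph{every} tree we determine $\gd(T)$ up to a factor $O(\log(2+\gd(T)))$, in linear time (Theorem~\ref{thm:rank}).
\item For trees, and for connected graphs, of maximum degree $\Delta$ and radius $h$, the largest greedy dimension is $\Theta(h\log\Delta/\log(h+1))$ (Theorem~\ref{thm:radius}). Thus no fixed dimension suffices for binary trees, yet complete binary trees need only $o(\log n)$ dimensions.
\item For trees of maximum degree $\Delta$ and Strahler number $p\ge2$, it is $\Theta(p+p\log\Delta/\log p)$ (Theorem~\ref{thm:strahler}). For binary trees it is exactly $p$ (Theorem~\ref{thm:binary}).
\item A family of trees is greedy-drawable in bounded dimension if and only if it excludes some star and the subdivisions of some complete binary tree (Corollary~\ref{cor:families}).
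\end{itemize}
Unlike the planar characterization, these results do not list the drawable trees for a fixed $d$. As in~\cite{NP}, we place no restriction on the precision of the coordinates.

\section{Preliminaries}\label{sec:prelim}
In this section we collect basic facts, outline the argument, and prove the lemma behind all our lower bounds.

A \emph{drawing} maps nodes to points of $\R^d$, and we use the same name for a node and its point. It is \emph{greedy} if for all nodes $s\ne t$ some neighbor $u$ of $s$ satisfies $|u-t|<|s-t|$. In a rooted tree, the \emph{vector} of an edge is the child minus the parent. A rooted tree is \emph{binary} if each node has at most two children. The \emph{Strahler number} of a leaf is~1. That of an inner node is the maximum over its children, plus~1 if this maximum is attained more than once. That of a rooted tree is the number of its root.

The following is known for the plane~\cite{ABF,NP}, with the same proof.

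\begin{lemma}\label{lem:basic}
A drawing of a tree $T$ is greedy if and only if $|t-v|<|t-u|$ for every edge $uv$ and every node $t$ in the component of $T-uv$ containing $v$. If $T$ contains a subdivision of a tree $T'$, then $\gd(T')\le\gd(T)$.
\end{lemma}
\begin{proof}
A walk along which the distance to $t$ strictly decreases repeats no node. So a drawing is greedy if and only if, for each $t$, this distance strictly decreases along every path of $T$ ending in $t$. This is the stated condition. It survives passing to a subtree and suppressing nodes of degree~2.
\end{proof}

Greediness is given by finitely many strict inequalities, so it is preserved by small perturbations. In particular, given any vector $z$, we may add $\delta z$ to all edge vectors if $\delta>0$ is small enough. We call this \emph{tilting} the drawing towards $z$.

We also need the Gilbert--Varshamov bound in the following form.

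\begin{lemma}\label{lem:code}
Let $k,q\ge1$ be integers and $\sigma=256\lceil k/q\rceil$. There are $2^k$ unit vectors in $(\R^\sigma)^q$ with nonnegative entries and pairwise inner products at most $1/4$, such that each of the $q$ components of each vector has norm $q^{-1/2}$. In particular, a star with at most $2^k$ leaves has greedy dimension at most $256k$.
\end{lemma}
\begin{proof}
Consider words of length $\ell=q\lceil k/q\rceil$ over 256 letters. The fraction of words that agree with a given one in more than $\ell/4$ places is at most $2^\ell\,256^{-\ell/4}=2^{-\ell}$. Hence we can pick $2^k$ words, one after another, with pairwise at most $\ell/4$ agreements. Replace the letters by the standard basis vectors of $\R^{256}$ and scale by $\ell^{-1/2}$. For the star, take $q=1$, put the center at~0 and put the leaves at these vectors. Their mutual distances are at least $\sqrt{3/2}>1$.
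\end{proof}

\subsubsection{Outline.}
For lower bounds, we turn a greedy drawing into a separated point set in a small ball. For upper bounds, we cut the tree into blocks and draw each block much smaller than the one above it. In Section~\ref{sec:rank}, blocks along a root-to-leaf path use essentially disjoint sets of coordinates, which suffices for $\gd(T)=O(r)$. To match the lower bound, each coordinate must be reused by logarithmically many of these blocks. Section~\ref{sec:scaffold} achieves this when the blocks are stars, and Section~\ref{sec:tight} replaces the centers of the stars by subtrees.

\subsection{Unfolding lemma}
\begin{lemma}\label{lem:unfold}
If a rooted tree with $n$ nodes and height at most $h$ has a greedy drawing in $\R^d$, then $n\le(2h+1)^d$.
\end{lemma}
\begin{proof}
For a node $v$ let
\[
 Y(v)=\sum_{u\text{ proper ancestor of }v}\frac{v-u}{|v-u|},
\]
so that $|Y(v)|\le h$. Let $s\ne t$ be nodes and $w=(s-t)/|s-t|$. We claim that $\ip{Y(s)-Y(t)}{w}\ge1$. In this inner product, each proper ancestor $u$ of $s$ contributes $\cos\angle ust$, and each proper ancestor $u$ of $t$ contributes $\cos\angle uts$. Let $z$ be the lowest common ancestor of $s$ and $t$.

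A proper ancestor $u$ of $z$ contributes $\cos\angle ust+\cos\angle uts\ge0$, since the two angles sum to at most $180^\circ$. If $u$ is an interior node of the $s$-$t$ path, then $|u-s|,|u-t|<|s-t|$ by Lemma~\ref{lem:basic}, so both cosines are positive. It remains to see that $z$ contributes at least~1. If $z\in\{s,t\}$, it contributes $\cos0^\circ=1$. Otherwise $z$ is interior to the path, and
\[
 |s-t|=|z-s|\cos\angle zst+|z-t|\cos\angle zts<|s-t|\,(\cos\angle zst+\cos\angle zts).
\]
This proves the claim. We conclude by comparing volumes, as in~\cite{FM}: the $n$ open balls of radius $1/2$ around the points $Y(v)$ are disjoint and lie in a ball of radius $h+1/2$.
\end{proof}

For example, the complete binary tree of height 14 has no greedy drawing in $\R^3$, since $2^{15}-1>29^3$.

\section{Ranks of rooted trees}\label{sec:rank}
We first show how to combine greedy drawings, and then apply this along a bottom-up decomposition. For a node $x$ of a drawn tree $B$, define the \emph{normal cone}
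\[
 N_B(x)=\{a:\ \ip{a}{x-t}>0\text{ for all nodes }t\ne x\text{ of }B\}.
\]
We build a rooted tree from rooted trees called \emph{blocks}. There is one top block. The root of every other block is identified with a node of its \emph{parent block}, and each node of a block carries at most one child block. A block \emph{hangs from $x$ in $B$} if it is the child block of $B$ at $x$ or a descendant of that child block. The next lemma uses the idea of drawing subtrees infinitesimally small, which is central to~\cite{NP}.

\begin{lemma}\label{lem:glue}
Let $T$ be built from blocks with greedy drawings in $\R^d$. Suppose that whenever $B'$ hangs from $x$ in $B$, all edge vectors of $B'$ lie in $N_B(x)$. Then $T$ has a greedy drawing in $\R^d$ whose edge vectors are positive multiples of the given ones.
\end{lemma}
\begin{proof}
Let $B$ be the top block. By induction, the tree $S_x$ formed by $x$ and the blocks hanging from $x$ in $B$ has such a drawing. Place its root at $x$ and scale it about $x$ by $\eps>0$. We check Lemma~\ref{lem:basic} as $\eps\to0$.

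For an edge of $B$, every node of $T$ tends to a node of $B$ on the same side of that edge, so the inequalities hold for small $\eps$. Now let $uv$ be an edge of $S_x$ with vector $v-u=\eps a$. The inequalities for $t\in S_x$ hold already. For $t\notin S_x$ we need $\ip{a}{(u+v)/2-t}>0$. The left side tends to $\ip{a}{x-t_0}$ for a node $t_0\neq x$ of $B$, and this is positive.
\end{proof}

\begin{lemma}\label{lem:stack}
Every tree $B$ has a greedy drawing in dimension $\gd(B)+1$ in which all normal cones are nonempty. If $T$ arises by attaching a rooted tree $S_x$ at each node $x$ of $B$, then
\[
 \gd(T)\le\gd(B)+1+\max_x\gd(S_x).
\]
\end{lemma}
\begin{proof}
Lift a greedy drawing of $B$ to a paraboloid by $x\mapsto\tilde x=(x,-\eps|x|^2)$. For small $\eps>0$ it stays greedy, and $\nu_x=(2\eps x,1)$ satisfies $\ip{\nu_x}{\tilde x-\tilde t}=\eps|x-t|^2>0$ for $t\ne x$. Draw all $S_x$ in a common space orthogonal to the lifted one, tilt $S_x$ towards $\nu_x$, and apply Lemma~\ref{lem:glue}.
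\end{proof}

\begin{definition}[Rank]
In a rooted tree, leaves have rank~0, and an inner node $v$ has rank
\[
 r(v)=\Big\lfloor\log\sum_{u\text{ child of }v}2^{r(u)}\Big\rfloor .
\]
The rank of the tree is that of its root.
\end{definition}
No child of $v$ has larger rank than $v$, and at most one has the same rank. By induction, $2^{r(v)}$ is at most the number of leaves of the subtree at $v$. So all ranks can be computed in linear time with integers of size at most $n$. Trees of rank~0 are paths. For binary trees, the Strahler number is the rank plus~1.

\begin{theorem}\label{thm:rank}
Every rooted tree $T$ of rank $r\ge1$ satisfies
\[
 \frac{r}{\log(2r+1)}\le\gd(T)\le1028\,r+1 .
\]
\end{theorem}
\begin{proof}
We claim that the subtree at any node $v$ contains a subdivision, directed away from $v$, of a rooted tree of height at most $r(v)$ with at least $2^{r(v)}$ leaves. This is clear for leaves. If a child of $v$ has rank $r(v)$, use the subdivision found for it. Otherwise, join $v$ by paths to the roots of the subdivisions found for all its children. This proves the claim, and Lemmas~\ref{lem:basic} and~\ref{lem:unfold} give the lower bound.

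We prove the upper bound by induction on $r$, with $C=1028$. It holds for $r=0$. For $r\ge1$, the nodes of rank $r$ form a path $P$ starting at the root. Fix $x\in P$. For $j\ge0$, let group $j$ consist of the children of $x$ with rank in $(r-2^{j+1},\,r-2^j]$. The numbers $2^{r(u)}$ of the children sum to less than $2^{r+1}$, so group $j$ has fewer than $2^{2^{j+1}}$ members. By Lemma~\ref{lem:code}, the star formed by $x$ and group $j$ has greedy dimension at most $512\cdot2^j$.

Let $S^j$ consist of $x$ and the subtrees at its children in groups $j,j+1,\dots$. It is a single node if $2^j>r$. For $2^j\le r$, Lemma~\ref{lem:stack} applied to the star gives
\[
 \gd(S^j)\le513\cdot2^j+\max\{C(r-2^j)+1,\ \gd(S^{j+1})\}.
\]
Hence
\[
 \gd(S^0)\le\max_{2^j\le r}\big(1026\cdot2^j+C(r-2^j)+1\big)\le Cr-1 .
\]
Lemma~\ref{lem:stack} applied to $P$ now gives $\gd(T)\le Cr+1$.
\end{proof}

For binary trees we can determine the best upper bound exactly.

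\begin{theorem}\label{thm:binary}
For every $p\ge1$, the largest greedy dimension of a binary tree with Strahler number $p$ is exactly $p$.
\end{theorem}
\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_p$ be the standard basis. We show by induction that a binary tree with Strahler number at most $p$ has a greedy drawing in $\R^p$ in which every edge vector has positive first coordinate. For $p=1$ the tree is a path rooted at an end, and this is clear.

For $p\ge2$, let $P=x_1x_2\cdots$ be a root-to-leaf path that always continues to a child of largest Strahler number. The tree $S_i$ formed by $x_i$ and the subtree at its other child, if any, has Strahler number at most $p-1$. For small $\delta>0$, put
\[
 x_i=i\,\mathbf e_p+\delta\ln(i)\,\mathbf e_1,\qquad \nu_i=\mathbf e_1-\frac{\delta}{i}\,\mathbf e_p .
\]
This drawing of $P$ is greedy, and $\nu_i\in N_P(x_i)$ because $\ln$ is strictly concave. Draw $S_i$ in $\R^{p-1}$ by induction, and apply the linear map that sends $\mathbf e_1$ to $\nu_i$ and fixes $\mathbf e_2,\dots,\mathbf e_{p-1}$. For small $\delta$ the drawing stays greedy. Each of its edge vectors is now a positive multiple of $\nu_i$ plus a vector orthogonal to $\mathbf e_1$ and $\mathbf e_p$, so it lies in $N_P(x_i)$. Lemma~\ref{lem:glue} completes the induction.

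For the lower bound, fix $L\ge2$. Let $C_1$ be a path with $L$ nodes, rooted at an end. Let $C_p$ be such a path in which every node gets one further child, the root of a copy of $C_{p-1}$. Then $C_p$ is binary, with Strahler number $p$, at least $L^p$ nodes and height less than $pL$. Lemma~\ref{lem:unfold} gives $L^p\le(2pL)^{\gd(C_p)}$, so $\gd(C_p)\ge p$ for large $L$.
\end{proof}

\section{Arranging stars in overlapping subspaces}\label{sec:scaffold}
For integers $m,k\ge1$, let $H_{m,k}$ be the rooted tree with levels $0,\dots,m$ in which every node above level $m$ has $2^k$ children. By Lemma~\ref{lem:unfold}, it needs dimension at least $mk/\log(2m+1)$. In this section we construct edge vectors for it in dimension $O(m+mk/\log(m+1))$, together with auxiliary vectors needed in Section~\ref{sec:tight}.

\begin{definition}[Scaffold]
A scaffold for $H_{m,k}$ assigns a vector $e_v$ to every non-root node $v$ and a vector $z_u$ to every inner node $u$, such that the following holds for each inner node $u$ and each child $w$ of $u$.
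\begin{description}
\item[(S1)] $|e_w-e_{w'}|>|e_w|>0$ for every sibling $w'$ of $w$.
\item[(S2)] Let $v$ be a non-root node that equals $u$ or is an ancestor of $u$, and let $v'$ be a sibling of $v$. Then both $e_w$ and $z_u$ have positive inner product with both $e_v$ and $e_v-e_{v'}$.
\item[(S3)] $\ip{z_u}{e_w}=0$.
\end{description}
\end{definition}
Condition (S1) says that the star at $u$ is drawn greedily. Condition (S2) says that $e_w$ and $z_u$ lie in the normal cones required by Lemma~\ref{lem:glue}.

The edges into level $j$ will be close to codewords from Lemma~\ref{lem:code}, placed on a set $A_j$ of positions. If $A_j$ meets an earlier set $A_i$, such a codeword may violate (S2) at level $i$. We repair this by adding $\lambda_{ij}$ times the codeword of the ancestor at level $i$, much as in superposition coding with successive decoding. Each repair causes new violations at earlier levels. The next lemma chooses the sets so that the sum of all repairs is still short.

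\begin{lemma}\label{lem:design}
For every $m\ge1$ there are an integer $q=\Omega(\log(m+1))$, a set $U$ of size $O(m)$, subsets $A_1,\dots,A_m\subseteq U$ of size $q$, and numbers $\lambda_{ij}>0$ for $1\le i<j\le m$, such that with $\mu_{ij}=|A_i\cap A_j|/q$ we have
\begin{align}
 \lambda_{ij}&\ge2\Big(\mu_{ij}+\sum_{l<i}\mu_{il}\mu_{lj}+\sum_{i<l<j}\mu_{il}\lambda_{lj}\Big)&&\text{for all }i<j,\label{eq:rec}\\
 \sum_{i,l<j}\lambda_{ij}\lambda_{lj}\mu_{il}&<\frac1{20}&&\text{for all }j.\label{eq:small}
\end{align}
\end{lemma}
\begin{proof}
Given the sets, equality in~\eqref{eq:rec} defines numbers $\lambda_{ij}\ge0$ successively for $i=j-1,\dots,1$. It suffices to prove~\eqref{eq:small} for these numbers. Indeed, adding a small constant to the right side of the recursion then makes them positive and, by continuity, preserves~\eqref{eq:small}. For bounded $m$ we may take disjoint singletons, so assume that $m$ is large.

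\emph{The sets.} Let $\rho=\lfloor(\log m)/12\rfloor$, let $q$ be a prime between $10^4\rho$ and $2\cdot10^4\rho$, and let $\tau$ be least with $q^{\tau-1}\ge\sqrt m$. Let $U$ be the disjoint union of $\lceil m/(\rho q^{\tau-1})\rceil$ copies of $\mathbb F_q^\tau$. Since $q^\tau<q^2\sqrt m$, we have $|U|\le mq/\rho+q^\tau=O(m)$.

For $a=1,\dots,\rho$ let $\xi_a=(1,a,\dots,a^{\tau-1})\in\mathbb F_q^\tau$. Any $\tau$ or fewer of these Vandermonde vectors are linearly independent. \emph{Class} $a$ consists of all lines with direction $\xi_a$ in all copies, so it partitions $U$. List the lines of class~1, then those of class~2, and so on. There are at least $m$ lines, and we let $A_1,\dots,A_m$ be the first $m$.

Let $b_i\in\R^U$ be the indicator vector of the $i$-th line divided by $\sqrt q$. Then $\mu_{il}=\ip{b_i}{b_l}$, and the left side of~\eqref{eq:small} is $|\sum_{i<j}\lambda_{ij}b_i|^2$. The matrix $P_a=\sum_{i\text{ in class }a}b_ib_i^{\mathsf T}$ averages over the lines of class $a$. The $P_a$ are commuting orthogonal projections with nonnegative entries.

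\emph{Bounding the recursion.} Inequalities between vectors are meant entrywise. Fix $j$, let $c$ be its class, and put
\[
 Q_\gamma=\prod_{a<c}(I+\gamma P_a),\qquad g=(Q_1-I)b_j .
\]
Then $Q_2Q_1=Q_5$ and $Q_5^2=Q_{35}$. Distinct lines of one class are disjoint, so
\[
 \sum_{l<j}\mu_{lj}b_l=\sum_{a<c}P_ab_j\le g .
\]
Thus the middle term in~\eqref{eq:rec} is at most $\ip{b_i}{g}$. For $0\le a<c$ let
\[
 F_a=b_j+g+\sum_{l<j,\ \mathrm{class}(l)>a}\lambda_{lj}b_l .
\]
If $i<j$ is in class $c$, the other two terms in~\eqref{eq:rec} vanish and $\lambda_{ij}\le2\ip{b_i}{g}$. Hence $F_{c-1}\le b_j+(I+2P_c)g$. If $i$ is in class $a<c$, then $\lambda_{ij}\le2\ip{b_i}{F_a}$. Hence $F_{a-1}\le(I+2P_a)F_a$. Together, these give
\begin{align*}
 0\le\sum_{i<j}\lambda_{ij}b_i\le F_0-b_j
 &\le(Q_2-I)b_j+(I+2P_c)(Q_5-Q_2)b_j\\
 &\le(I+2P_c)(Q_5-I)b_j .
\end{align*}
The matrix $I+2P_c$ has operator norm~3, and $\ip{b_j}{Q_5b_j}\ge1$. Writing $P_J=\prod_{a\in J}P_a$, we obtain
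\[
 \Big|\sum_{i<j}\lambda_{ij}b_i\Big|^2\le9\ip{b_j}{(Q_{35}-I)b_j}
 =9\sum_{\emptyset\ne J\subseteq\{1,\dots,c-1\}}35^{|J|}\ip{b_j}{P_Jb_j}.
\]

The matrix $P_J$ averages over the cosets of the span of $\{\xi_a:a\in J\}$. If $|J|<\tau$, this span has $q^{|J|}$ elements and does not contain $\xi_c$. Each coset then meets $A_j$ at most once, so $\ip{b_j}{P_Jb_j}=q^{-|J|}$. If $|J|\ge\tau$, the span is $\mathbb F_q^\tau$ and $\ip{b_j}{P_Jb_j}=q^{1-\tau}$. Since $36^\rho\le m^{0.44}$, the sum over $J$ is at most
\[
 (1+35/q)^\rho-1+36^\rho q^{1-\tau}\le e^{0.0035}-1+m^{-0.06}.
\]
For large $m$ this is below $1/200$, and~\eqref{eq:small} follows.
\end{proof}

A repair for level $i$ must also leave the levels between $i$ and $j$ undisturbed. We arrange this with one extra coordinate per level.

\begin{proposition}\label{prop:scaffold}
The tree $H_{m,k}$ has a scaffold in dimension
\[
 D(m,k)=O\Big(m+\frac{mk}{\log(m+1)}\Big).
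\]
\end{proposition}
\begin{proof}
Take the data of Lemma~\ref{lem:design} and $\sigma=256\lceil k/q\rceil$. We work in $(\R^\sigma)^U\oplus\R^{2m}$, which has the stated dimension. Let $f_1,\dots,f_m,f'_1,\dots,f'_m$ be the standard basis of the second summand.

Place the code of Lemma~\ref{lem:code} on the positions $A_j$. Give each node $w$ of level $j\ge1$ a codeword $c_w$ from this copy, with distinct codewords for siblings. For nodes $v,w$ of levels $i,j$, the Cauchy--Schwarz inequality in each position gives
\begin{equation}\label{eq:overlap}
 0\le\ip{c_v}{c_w}\le\mu_{ij}.
\end{equation}
Let $w$ have level $j$ and parent $u$. Write $c_1,\dots,c_{j-1}$ for the codewords of its ancestors at levels $1,\dots,j-1$. Define
\begin{align*}
 \hat c_w&=c_w-\sum_{l<j}\ip{c_w}{c_l}f_l, & y_u&=\sum_{l<j}\lambda_{lj}(c_l+f_l),\\
 e_w&=\hat c_w+y_u+|y_u|f'_j, & z_u&=y_u-|y_u|f'_j .
\end{align*}
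By construction,
\begin{equation}\label{eq:orth}
 \ip{\hat c_w}{c_l+f_l}=0\qquad\text{for all }l<j .
\end{equation}
In particular $\ip{\hat c_w}{y_u}=0$, which gives (S3).

\emph{Condition (S1).} By~\eqref{eq:small} and~\eqref{eq:overlap}, both $|\sum_l\lambda_{lj}c_l|^2$ and $\sum_l\lambda_{lj}^2$ are less than $1/20$. So $|y_u|^2<1/10$. Since $\mu_{lj}\le\lambda_{lj}/2$, we also have $1\le|\hat c_w|^2<1+1/80$. Therefore
\[
 1\le|e_w|^2=|\hat c_w|^2+2|y_u|^2<\tfrac32\le|c_w-c_{w'}|^2\le|e_w-e_{w'}|^2 .
\]

\emph{Condition (S2).} Let $v$ be the ancestor of $w$ at level $i$, where $1\le i<j$, and let $v'$ be a sibling of $v$. Then $c_v=c_i$ and $e_v-e_{v'}=\hat c_v-\hat c_{v'}$. For $x\in\{v,v'\}$ we have
\begin{align}
 \ip{y_u}{\hat c_x}&=\sum_{i\le l<j}\lambda_{lj}\ip{c_l}{c_x},\label{eq:one}\\
 \ip{\hat c_w}{\hat c_x}&=\ip{c_w}{c_x}+\sum_{l<i}\ip{c_w}{c_l}\ip{c_x}{c_l}\ \in\ \Big[0,\ \mu_{ij}+\sum_{l<i}\mu_{il}\mu_{lj}\Big].\label{eq:two}
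\end{align}
In~\eqref{eq:one}, the terms with $l<i$ vanish by~\eqref{eq:orth} applied to $x$, and $f_l$ is orthogonal to $\hat c_x$ for $l\ge i$. Since $\ip{c_i}{c_v-c_{v'}}\ge3/4$, the inner product of $e_v-e_{v'}$ with either $e_w$ or $z_u$ is at least
\[
 \tfrac34\lambda_{ij}-\sum_{i<l<j}\mu_{il}\lambda_{lj}-\mu_{ij}-\sum_{l<i}\mu_{il}\mu_{lj}\ \ge\ \tfrac14\lambda_{ij}>0,
\]
by~\eqref{eq:rec}.

Finally, let $u_0$ be the parent of $v$, so that $e_v=\hat c_v+y_{u_0}+|y_{u_0}|f'_i$. The vectors $f'_i$ and $f'_j$ contribute nothing to $\ip{e_w}{e_v}$ or $\ip{z_u}{e_v}$. We have $\ip{y_u}{\hat c_v}\ge\lambda_{ij}>0$ by~\eqref{eq:one}, $\ip{\hat c_w}{\hat c_v}\ge0$ by~\eqref{eq:two}, and $\ip{\hat c_w}{y_{u_0}}=0$ by~\eqref{eq:orth}. Also $\ip{y_u}{y_{u_0}}\ge0$, as both vectors have nonnegative entries. Hence $\ip{e_w}{e_v}$ and $\ip{z_u}{e_v}$ are positive.
\end{proof}

\section{Tight bounds on the dimension}\label{sec:tight}
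We now use scaffolds to draw other trees. Partition the nodes of a rooted tree $T$ into subtrees, called \emph{pieces}. An edge whose endpoints lie in different pieces is an \emph{exit} of its upper endpoint, and of the piece containing that endpoint. The \emph{level} of a piece is the number of exits on the path from the root of $T$ to it.

\begin{lemma}\label{lem:pieces}
Suppose that all pieces have level less than $m$ and greedy dimension at most $d_0$.
\begin{description}
\item[(a)] If every piece has at most $2^k$ exits, then $\gd(T)\le D(m,k)+d_0$.
\item[(b)] If every node has at most $2^k$ exits, then $\gd(T)\le D(m,k)+m(d_0+1)$.
\end{description}
\end{lemma}
\begin{proof}
Fix a scaffold for $H_{m,k}$ in $\R^D$, where $D=D(m,k)$. Label the top piece by the root of $H_{m,k}$. If a piece has label $u$, label the pieces directly below it by children of $u$. In~(a) we choose these labels distinct. In~(b) we choose them distinct among pieces attached to the same node. All labels are inner nodes of $H_{m,k}$.

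(a) We work in $\R^D\oplus\R^{d_0}$. A block consists of a piece and its exits. Draw each piece greedily in $\R^{d_0}$ and tilt it towards $z_u$, where $u$ is its label. Its edge vectors then have the form $\alpha+\delta z_u$ with $\alpha\in\R^{d_0}$ and a fixed $\delta>0$. Now scale all pieces by $\eps>0$, and give the exit leading to a piece with label $w$ the vector $e_w$. As $\eps\to0$, each block tends to a star with edge vectors $e_w$.

For small $\eps$ each block is greedy. Indeed, for an exit the inequalities of Lemma~\ref{lem:basic} hold strictly in the limit, by (S1). An edge of the piece is orthogonal to all exits of the piece, by (S3). So both endpoints of an exit lie on the same side of the bisector of that edge, and its inequalities follow from the greediness of the piece.

Let $x$ be the lower endpoint of an exit with vector $e_v$ in a block $B$, and let $t\ne x$ be a node of $B$. Then $x-t$ tends to $e_v$ or to $e_v-e_{v'}$ for a sibling $v'$ of $v$. The edge vectors of blocks hanging from $x$ are positive multiples of vectors $e_w$ or $\alpha+\delta z_u$, which do not depend on $\eps$. By (S2), these have positive inner product with the limit of $x-t$. Hence they lie in $N_B(x)$ for small $\eps$, and Lemma~\ref{lem:glue} applies.

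(b) We work in $\R^D\oplus E_0\oplus\dots\oplus E_{m-1}$, where each $E_i$ has dimension $d_0+1$. The blocks are the pieces and, for each node with exits, the star formed by them. By Lemma~\ref{lem:stack}, draw each piece of level $i$ greedily in $E_i$, with a vector $\nu_x\in E_i$ in the normal cone of each of its nodes $x$. For such a node $x$, let $\pi_x=\nu_{x_0}+\dots+\nu_{x_i}$, where $x_l$ is the last node in a piece of level $l$ on the path from the root to $x$.

Give the exit from $x$ to a piece with label $w$ the vector $e_w+\eps\pi_x$. If a piece has label $u$ and the parent of its root is $x$, add $\delta(z_u+\eps\pi_x)$ to all its edge vectors. The top piece is left unchanged. Call $e_w+\eps\pi_x$ and $z_u+\eps\pi_x$ the \emph{leading vectors} of the respective edges. The space $E_i$ is orthogonal to the edge vectors of all blocks from which a piece of level $i$ hangs. So it suffices to check the hypothesis of Lemma~\ref{lem:glue} for the leading vectors.

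First choose $\eps>0$ so small that every star is greedy, and that leading vectors of blocks hanging from a leaf of a star lie in the normal cone of that leaf. This is possible since both conditions are open, do not involve $\delta$, and hold for $\eps=0$ by (S1) and (S2).

Next, let $x\ne t$ be nodes of a piece of level $i$. A leading vector of a block hanging from $x$ in this piece has $E_i$-component $\eps\nu_x$. For $\delta=0$, its inner product with $x-t$ is therefore $\eps\ip{\nu_x}{x-t}>0$. Choose $\delta>0$ so small that these inequalities persist and all pieces stay greedy. Then Lemma~\ref{lem:glue} applies.
\end{proof}

The constants implied in the next two theorems are absolute.

\begin{theorem}\label{thm:radius}
Let $\Delta\ge3$ and $h\ge1$. The largest greedy dimension of a connected graph with maximum degree at most $\Delta$ and radius at most $h$ is
\[
 \Theta\Big(\frac{h\log\Delta}{\log(h+1)}\Big).
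\]
The complete $(\Delta-1)$-ary tree of height $h$ has greedy dimension of this order.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unfold}, this tree needs dimension at least $h\log(\Delta-1)/\log(2h+1)$.

For the upper bound, it suffices to draw a breadth-first spanning tree $T$ of height at most $h$. Let $m=\lceil\sqrt{h+1}\,\rceil$ and $k=\lceil m\log\Delta\rceil$. Cut $T$ into pieces by making every edge into a depth divisible by $m$ an exit. All pieces have level less than $m$. Each has at most $\Delta^m\le2^k$ exits and at most $2^k$ leaves. So its rank is at most $k$, and its greedy dimension is $O(k)$ by Theorem~\ref{thm:rank}. Since $k\ge m\ge\log(m+1)$, Lemma~\ref{lem:pieces}(a) gives
\[
 \gd(T)=O\Big(m+k+\frac{mk}{\log(m+1)}\Big)=O\Big(\frac{mk}{\log(m+1)}\Big),
\]
which is $O(h\log\Delta/\log(h+1))$.
\end{proof}

The complete binary tree of height $r$ has rank $r$. Thus the lower bound of Theorem~\ref{thm:rank} is tight up to a constant factor, as is the upper bound by Theorem~\ref{thm:binary}. Lemma~\ref{lem:unfold} and Theorem~\ref{thm:radius} also determine the order of the dimension for each individual tree of bounded degree and logarithmic radius.

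\begin{corollary}
Every $n$-node tree with bounded degree and radius $O(\log n)$ has greedy dimension $\Theta(\log n/\log\log n)$.
\end{corollary}

\begin{theorem}\label{thm:strahler}
Let $\Delta\ge3$ and $p\ge2$. The largest greedy dimension of a rooted tree with maximum degree at most $\Delta$ and Strahler number at most $p$ is
\[
 \Theta\Big(p+\frac{p\log\Delta}{\log p}\Big).
\]
\end{theorem}
\begin{proof}
The first term is a lower bound by Theorem~\ref{thm:binary}. The second is one by Theorem~\ref{thm:radius}, since the complete $(\Delta-1)$-ary tree of height $p-1$ has Strahler number $p$.

For the upper bound, let the pieces be the maximal connected sets of nodes with equal Strahler number. They are paths, and the Strahler number drops along every exit. Apply Lemma~\ref{lem:pieces}(b) with $m=p$, $k=\lceil\log\Delta\rceil$ and $d_0=1$.
\end{proof}

We can now characterize bounded greedy dimension by forbidden subtrees.

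\begin{corollary}\label{cor:families}
A family of trees has bounded greedy dimension if and only if there are $\Delta$ and $p$ such that no member contains $K_{1,\Delta}$ or a subdivision of the complete binary tree of height $p$.
\end{corollary}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:basic} and~\ref{lem:unfold}. Conversely, a rooted tree with Strahler number greater than $p$ contains a subdivision of the complete binary tree of height $p$, by induction on $p$. So Theorem~\ref{thm:strahler} bounds the dimension of all members.
\end{proof}

\section{Conclusion}
We have determined the order of the greedy dimension of trees in the worst case, both for given degree and radius and for given degree and Strahler number. For an individual $n$-node tree, the rank approximates the greedy dimension within a factor $O(\log\log n)$.

We were not able to determine the worst case for binary trees in terms of $n$ alone. It is $\Omega(\log n/\log\log n)$ by Lemma~\ref{lem:unfold}, and at most $\log n+1$ by Theorem~\ref{thm:binary}. Lemma~\ref{lem:pieces}(a) needs pieces with few exits, and this fails when long paths carry subtrees of many different sizes. An exact characterization for $\R^3$, comparable to the one for the plane~\cite{NP,MN}, also remains open.

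\end{document}
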